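# Shocks and rarefaction waves under periodic perturbations: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin, Yuan and Yuan proved that shocks and rarefaction waves of a convex scalar conservation law are stable, with rate $1/t$, under arbitrary bounded periodic perturbations. We derive both theorems in about a page from the classical Lax–Oleinik formula, using two observations. A periodic term moves the minimizer of a strictly convex function by less than one period. The potential of the perturbed shock is exactly the minimum of the potentials of two periodic solutions. The proof gives explicit constants, including the optimal one for the shock position.

## 1. Results and previous work

Let $f\in C^2(\mathbb R)$ with $f''>0$. Let $w_0\in L^\infty(\mathbb R)$ have period $p$ and mean zero, and let $a\ne b$ be constants. We study the entropy solution $u$ of

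$$
u_t+f(u)_x=0,\qquad 
u(x,0)=\begin{cases}a+w_0(x),&x<0,\\ b+w_0(x),&x>0.\end{cases}
$$

For a constant $c$, let $u_c$ be the entropy solution with data $c+w_0$. All solutions are taken left-continuous in $x$ for $t>0$. Let $J$ be the closed interval between $a$ and $b$, and put

$$
\delta=|a-b|,\qquad \kappa=\min\{f''(v):\operatorname{dist}(v,J)\le\delta\},\qquad T=\frac{4p}{\kappa\delta}.
$$

These constants depend only on $p,a,b,f$.

**Theorem 1 (shock).** *Let $a>b$ and $s=(f(a)-f(b))/(a-b)$. There is a unique function $X:[T,\infty)\to\mathbb R$ such that*

$$
u(x,t)=\begin{cases}u_a(x,t),&x<X(t),\\ u_b(x,t),&x>X(t).\end{cases}\tag{1}
$$

*The curve $X$ is Lipschitz and is a shock, with $u(X(t)-,t)-u(X(t)+,t)\ge\delta/2$. For $t\ge T$,*

$$
\sup_{x<X(t)}|u-a|\le\frac p{\kappa t},\qquad 
\sup_{x>X(t)}|u-b|\le\frac p{\kappa t},\qquad 
|X(t)-st|\le\frac{p^2}{8\kappa\delta t}.\tag{2}
$$

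For $a<b$, let $u^R$ be the centered rarefaction wave, that is, the solution for $w_0=0$. Thus $f'(u^R(x,t))$ is the point of $[f'(a),f'(b)]$ nearest to $x/t$.

**Theorem 2 (rarefaction).** *Let $a<b$. For all $x$ and all $t>0$,*

$$
|f'(u)-f'(u^R)|<\frac pt.\tag{3}
$$

*Consequently $|u-u^R|\le C/t$ in each of the following cases:*

1. *for $t\ge T$, with $C=p/\kappa$;*
2. *for all $t>0$, with $C=p/\inf f''$, if $\inf f''>0$;*
3. *for all $t>0$, with $C=T(\delta+\|w_0\|_\infty)$.*

These are the main theorems of Xin, Yuan and Yuan [10], with explicit constants. The wording differs in one place. In [10], the rarefaction estimate is stated for all $t>0$ with $C=C(p,a,b,f)$. Under the sole hypothesis $f''>0$, this is false for small times (Example 5). The dependence on $w_0$ in case 3 therefore cannot be removed.

### Previous work

The $1/t$ decay of periodic solutions is due to Lax [7]; see also Glimm–Lax [4]. The proof of Theorems 1 and 2 in [10] takes this decay as an input. It combines it with Dafermos's theory of generalized characteristics and divides [3]. For Burgers' equation, Section 6 of [10] gives a second proof of (1) from Hopf's formula [5]. That proof compares minima over the two half-lines, needs three further lemmas, and does not give the rate for $X$.

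Yuan and Yuan [11] treated different periodic perturbations at the two infinities, again by generalized characteristics. Cao, Chen and Yang [2] extended the Lax–Oleinik formula to degenerate convex fluxes. They obtained asymptotic profiles and decay rates for general bounded data through a theory of invariants and divides. The proof in [10] is the most direct earlier proof of Theorems 1 and 2 that I know.

### What is new

The main contribution is the proof in Section 3. It replaces the ingredients of [10] as follows.

| Step | In [10] | Here |
|---|---|---|
| Periodic decay | Quoted | Compare $y$ with $y\pm p$ |
| Rarefaction estimate | Gluing lemma, divides, non-crossing argument, case analysis | The same comparison |
| Gluing (1) | Extremal characteristics and an integral identity on triangles | Two minima commute |
| Shock position | Divides and Green's formula on a trapezium | Evaluate at one test point |

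The only input is the Lax–Oleinik formula, which holds for all bounded data and says nothing about periodicity or large times. The appendix recalls its short proof. The constants in (2), the optimality of the last one, and the extension of (3) to every nondecreasing background (Lemma 3) are not in [10] or [11].

The tools are classical. Lax [7] already applied his formula to periodic data. That the formula commutes with minima is its well-known min-plus linearity [6]. It is also standard to view a shock as the place where a minimum changes branch; see [1]. Compared with [10, §6], the simplification comes from minimizing over the whole line, so that the two competing minima are the potentials of $u_a$ and $u_b$ themselves.

Sections 4 and 5 are not needed for Theorems 1 and 2. They show that the same argument gives the other theorems of [10] and those of [11].

## 2. The Lax–Oleinik formula

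The solutions under discussion take values in a compact interval. Enlarge it to contain the $\delta$-neighbourhood of $J$. Changing $f$ outside this interval affects neither the solutions nor $s,\kappa,T$. In the proofs we may therefore assume $\inf f''>0$.

Let $L(\xi)=\max_v\,(\xi v-f(v))$. Then $L$ is $C^2$ and strictly convex, and

$$
L'=(f')^{-1},\qquad L''=\frac1{f''\circ L'},\qquad L(f'(c))=cf'(c)-f(c).
$$

**Lax–Oleinik formula** ([7, 8]). *Let $V_0$ be Lipschitz, with $m\le V_0'\le M$ a.e., and set*

$$
V(x,t)=\min_{y\in\mathbb R}\Big\{V_0(y)+tL\Big(\frac{x-y}t\Big)\Big\}.\tag{4}
$$

*Then $V$ is Lipschitz on $\mathbb R\times(0,\infty)$. The function $v=V_x$ is the entropy solution with data $V_0'$, and $m\le v\le M$. The smallest and largest minimizers in (4) are $x-tf'(v(x-,t))$ and $x-tf'(v(x+,t))$.*

We call $V$ the *potential* of $v$, and $V_0$ its *initial potential*.

Let $W$ be the primitive of $w_0$ with $\min W=0$. It is $p$-periodic because $w_0$ has mean zero. Let $U_c$ be the potential of $u_c$ with initial potential $cy+W(y)$.

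For $c\in J$, the map $L'$ sends $\{|\xi-f'(c)|\le\kappa\delta\}$ into $[c-\delta,c+\delta]$. Since $p/T<\kappa\delta$, it follows that

$$
L''(\xi)\le\frac1\kappa\qquad\text{if } c\in J,\quad t\ge T,\quad |\xi-f'(c)|\le \frac pt.\tag{5}
$$

## 3. Proof of the main theorems

**Lemma 3.** *Let $\bar V_0$ be convex and Lipschitz. Let $\bar v$ and $v$ be the solutions with initial potentials $\bar V_0$ and $\bar V_0+W$. Then $|f'(v)-f'(\bar v)|<p/t$ for all $x$ and all $t>0$.*

*Proof.* Fix $(x,t)$. The function $\Phi(y)=\bar V_0(y)+tL((x-y)/t)$ is strictly convex, with minimizer $z=x-tf'(\bar v)$. If $|y-z|\ge p$, then moving $y$ one period towards $z$ strictly lowers $\Phi$ and does not change $W$. Hence the minimizer $y=x-tf'(v)$ of $\Phi+W$ satisfies $|y-z|<p$. ∎

**Proof of Theorem 2.** Lemma 3 with $\bar V_0(y)=\max(ay,by)$ is (3). Case 1 follows from (5) with $c=u^R(x,t)$. Case 2 follows from the mean value theorem. Case 3 follows from case 1 when $t\ge T$, and from $|u-u^R|\le\delta+\|w_0\|_\infty$ when $t<T$. ∎

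**Proof of Theorem 1.** Let $t\ge T$.

*Step 1: the periodic solutions.* Let $c\in\{a,b\}$. Lemma 3 with $\bar V_0(y)=cy$, together with (5), gives

$$
|u_c-c|\le\frac p{\kappa t}\le\frac\delta4.\tag{6}
$$

By (4), $U_c(x,t)=\min(\Phi_c+W)$, where

$$
\Phi_c(y)=cy+tL\Big(\frac{x-y}t\Big).
$$

The minimum of $\Phi_c$ is $cx-tf(c)$, attained at $z=x-tf'(c)$. By (5), $\Phi_c''\le1/(\kappa t)$ on $[z-p,z+p]$. Since $W\ge0$ and $W$ has a zero within $p/2$ of $z$, we get

$$
U_c(x,t)=cx-tf(c)+E_c(x,t),\qquad 0\le E_c\le\frac{p^2}{8\kappa t}.\tag{7}
$$

*Step 2: gluing.* Since $a>b$, a primitive of $u(\cdot,0)$ is $\min\{ay+W(y),\,by+W(y)\}$. Interchanging the two minima in (4) shows that the potential of $u$ is

$$
U=\min(U_a,U_b).
$$

The Lipschitz function $D=U_a-U_b$ satisfies $D_x=u_a-u_b\ge\delta/2$ by (6). So $D(\cdot,t)$ has exactly one zero $X(t)$. We have $U=U_a$ to its left and $U=U_b$ to its right. Taking left derivatives in $x$ gives (1).

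No other value of $X(t)$ satisfies (1), because $u_a>u_b$ everywhere. The bound on the jump and the first two bounds in (2) follow from (6).

*Step 3: the curve.* By (7), the equation $D(X(t),t)=0$ reads

$$
\delta\,(X(t)-st)=(E_b-E_a)(X(t),t).\tag{8}
$$

This gives the last bound in (2). Finally, for $t,t'\ge T$,

$$
\frac\delta2|X(t')-X(t)|\le|D(X(t'),t)|=|D(X(t'),t)-D(X(t'),t')|\le\operatorname{Lip}(D)\,|t-t'|.
$$

Thus $X$ is a Lipschitz curve across which the entropy solution jumps down, that is, a shock. ∎

The Rankine–Hugoniot relation holds automatically along such a curve; see (9) in the appendix.

## 4. The other results of Xin, Yuan and Yuan, and two examples

Parts (i) and (ii) below contain the two supplementary theorems of [10, §2]. Part (iii) is [10, Theorem A.1].

**Proposition 4.**

(i) *Let $f(v)=v^2/2$ and $a>b$. If $t\ge T$ and $\delta t\in p\mathbb Z$, then $X(t)=st$.*

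(ii) *Let $a<b$, and let $\alpha\le0\le\beta$ be zeros of $W$. Then $u=u_a$ for $x<\alpha+tf'(a)$, and $u=u_b$ for $x>\beta+tf'(b)$. If $\int_0^xw_0\ge0$ for $0\le x\le p$, one may take $\alpha=\beta=0$, and then $u=u^R$ for $f'(a)\le x/t\le f'(b)$.*

(iii) *Normalize $f(c)=f'(c)=0$, and put $g(\xi)=\int_0^\xi((f')^{-1}-c)$. For $t>0$ with $\pm p/t$ in the range of $f'$, define $\zeta=\zeta(t)\in(0,p)$ by $g(\zeta/t)=g((\zeta-p)/t)$. Then*

$$
\zeta-p\le tf'(u_c(x,t))\le\zeta .
$$

*As $t\to\infty$ we have $\zeta\to p/2$, and hence $|u_c-c|\le p/(2f''(c)t)+o(1/t)$. For $W=\operatorname{dist}(\cdot,p\mathbb Z)$ and all large $t$, both bounds are attained as one-sided limits.*

*Proof.* (i) For this flux,

$$
E_c(x,t)=\min_y\Big\{W(y)+\frac{(x-ct-y)^2}{2t}\Big\}.
$$

This is a $p$-periodic function of $x-ct$, the same function for every $c$. So $E_a=E_b$ when $\delta t\in p\mathbb Z$, and (8) applies.

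(ii) The potential of $u$ is $\min(\Phi+W)$, with $\Phi=\max(\Phi_a,\Phi_b)$. If $x-tf'(a)<\alpha$, then $\Phi_a$ is strictly increasing on $[\alpha,\infty)$. Since $W(\alpha)=0$, all minimizers of $\Phi_a+W$ lie in $(-\infty,\alpha]$. We have $\Phi=\Phi_a$ there, and $\Phi\ge\Phi_a$ everywhere. So $\Phi+W$ has the same minimizers, and $u=u_a$. The right side is symmetric.

The integral condition says that $W(0)=0$. For $f'(a)\le x/t\le f'(b)$, the unique minimizer of $\Phi$ is $x-tf'(u^R)=0$. It also minimizes $W$, so it is the unique minimizer of $\Phi+W$. Hence $u=u^R$.

(iii) Make the modification of Section 2 outside $(f')^{-1}([-p/t,p/t])$, which leaves $\zeta$ unchanged. We have $\Phi_c(y)=cx+tg((x-y)/t)$. The function

$$
h(\eta)=g(\eta/t)-g((\eta-p)/t)
$$

is strictly increasing, with $h(0)<0<h(p)$, and its zero is $\zeta$. A minimizer $y$ of $\Phi_c+W$ satisfies $\Phi_c(y)\le\Phi_c(y\pm p)$, that is,

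$$
h(x-y)\le0\le h(x-y+p).
$$

Hence $\zeta-p\le x-y\le\zeta$, which is the stated bound. The expansion $g(\xi)=\xi^2/(2f''(c))+o(\xi^2)$ gives $\zeta^2-(\zeta-p)^2\to0$, so $\zeta\to p/2$.

Now let $W=\operatorname{dist}(\cdot,p\mathbb Z)$. For large $t$ we have $|\Phi_c'|<1$ within distance $p$ of the minimizer of $\Phi_c$. Away from its zeros, $W$ can be lowered at unit rate. So every minimizer of $\Phi_c+W$ is a zero of $W$. At $x=\zeta$ we have $\Phi_c(0)=\Phi_c(p)$, so by strict convexity the minimizers are exactly $0$ and $p$. Thus $tf'(u_c(\zeta-,t))=\zeta$ and $tf'(u_c(\zeta+,t))=\zeta-p$. ∎

**Example 5 (small times in Theorem 2).** Let $f(v)=\sqrt{1+v^2}$, so that $f''>0$ and $|f'|<1$. Let $w_0=M$ on $(0,p/2)$ and $w_0=-M$ on $(p/2,p)$. Take $t=p/8$ and $p/8<x<3p/8$. Since the propagation speed is less than $1$, we have $u=b+M$ and $u^R=b$ there. So $t|u-u^R|=Mp/8$ on an interval, with $M$ arbitrary. No constant $C(p,a,b,f)$ works for all $t>0$.

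**Example 6 (the last bound in (2) is optimal).** Let $f(v)=v^2/2$, so that $\kappa=1$, and let $W=\operatorname{dist}(\cdot,\,p/4+p\mathbb Z)$. As in the proof of (iii), all minimizers are zeros of $W$ for large $t$. Hence $E_c(x,t)=W(x-ct)^2/(2t)$. With $\eta=X(t)-st$, equation (8) becomes

$$
2\delta t\,\eta=W(\eta+\delta t/2)^2-W(\eta-\delta t/2)^2 .
$$

If $\delta t/2\in-p/4+p\mathbb Z$, the right side equals $(p/2-\eta)^2-\eta^2$ for $0\le\eta\le p/2$. At all such large times the unique solution is therefore

$$
X(t)-st=\frac{p^2}{8\delta t+4p}.
$$

Neither the rate $1/t$ nor the factor $1/8$ can be improved.

## 5. Different perturbations at the two infinities

Suppose now that $u(\cdot,0)\in L^\infty$ equals $a+w_l$ near $-\infty$ and $b+w_r$ near $+\infty$. Here $w_l,w_r$ are bounded and periodic with mean zero, possibly with different periods. Let $W_l,W_r$ be their primitives with minimum zero. For suitable constants $k_l,k_r$, a primitive $U_0$ of the data equals

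$$
A_0(y)=ay+W_l(y)+k_l\ \text{ near }-\infty,\qquad B_0(y)=by+W_r(y)+k_r\ \text{ near }+\infty .
$$

**Theorem 7** (Yuan–Yuan [11]). *If $a>b$, then for large $t$ the solution consists of the periodic solutions with data $a+w_l$ and $b+w_r$, joined along a unique Lipschitz shock. These solutions are $a+O(1/t)$ and $b+O(1/t)$, and the shock is at*

$$
X(t)=st+\frac{k_r-k_l}{\delta}+O(1/t).
$$

*If $a\le b$, then $|u-u^R|\le Ct^{-1/2}$, where $u^R\equiv a$ if $a=b$.*

*Proof.* Let $a>b$, and let $V_0$ be either $U_0$ or $\min(A_0,B_0)$. These two functions agree outside a bounded interval $I$, and both equal $\min(ay,by)+O(1)$. With $c=(a+b)/2$, formula (4) gives

$$
V(x,t)\le\min\{ax-tf(a),\,bx-tf(b)\}+O(1)\le cx-t\,\frac{f(a)+f(b)}2+O(1).
$$

For $y\in I$, the inequality $L(\xi)\ge c\xi-f(c)$ gives

$$
V_0(y)+tL\Big(\frac{x-y}t\Big)\ge cx-tf(c)-O(1).
$$

Both error terms are uniform in $x$ and $t$, and $f(c)<(f(a)+f(b))/2$. So for large $t$ no minimizer lies in $I$, and the two choices of $V_0$ give the same potential.

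Thus $U=\min(A,B)$ for large $t$, where $A,B$ are the potentials starting from $A_0,B_0$. Steps 1–3 of Section 3 now apply, with each side's own period in Step 1 and with $k_l,k_r$ added in (7).

Let $a\le b$. Then $|U_0(y)-\max(ay,by)|\le K$ for some $K$. Put $\Phi=\max(\Phi_a,\Phi_b)$, $y=x-tf'(u)$ and $z=x-tf'(u^R)$. Minimality of $y$ in (4) gives $\Phi(y)-\Phi(z)\le2K$.

Choose $0<\lambda\le f''\le\Lambda$ on an interval containing all values of $u$ and $u^R$. Between $y$ and its minimizer $z$, the function $\Phi$ is strongly convex with modulus $1/(\Lambda t)$. Hence $(y-z)^2\le4K\Lambda t$, and

$$
|u-u^R|\le\frac{|y-z|}{\lambda t}\le\frac{2\sqrt{K\Lambda}}{\lambda\sqrt t}.\qquad∎
$$

## Appendix. Proof of the Lax–Oleinik formula

We recall the standard argument. It uses Oleinik's uniqueness theorem ([8]; [9, Chapter 16]): for given bounded data, there is at most one bounded weak solution satisfying $v(x',t)-v(x,t)\le C(x'-x)/t$ for $x<x'$ and some constant $C$. This is the entropy solution.

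Write $G(y;x,t)$ for the expression in braces in (4), and put $\xi=(x-y)/t$.

*Existence of minimizers and the Lipschitz bound.* We have $G_y=V_0'(y)-L'(\xi)$ a.e. So minimizers exist, and they satisfy $m\le L'(\xi)\le M$. Therefore

$$
V(x,t)=\min_{f'(m)\le\xi\le f'(M)}\{V_0(x-t\xi)+tL(\xi)\}.
$$

This is a minimum of uniformly Lipschitz functions. So $V$ is Lipschitz up to $t=0$, where it equals $V_0$.

*Monotonicity.* For $x<x'$, the difference $G(y;x',t)-G(y;x,t)$ is strictly decreasing in $y$. Hence every minimizer for $x$ is at most every minimizer for $x'$. Limits of minimizers are minimizers. So the smallest minimizer $y_-(x,t)$ is nondecreasing and left-continuous in $x$, and its right limit is the largest minimizer.

Define $v=L'((x-y_-)/t)$. Then $m\le v\le M$, the one-sided limits of $v$ are as stated, and

$$
v(x',t)-v(x,t)\le\frac{x'-x}{t\inf f''}\qquad(x<x').
$$

*The equation.* Let $y$ be a minimizer at $(x,t)$, and put $k=L'(\xi)$. The $C^1$ function $G(y;\cdot,\cdot)$ touches $V$ from above at $(x,t)$, and its gradient there is $(k,-f(k))$. So $V_x=v$ and $V_t=-f(v)$ wherever these derivatives exist. Thus $v$ is a weak solution with data $V_0'$. By the one-sided inequality, it is the entropy solution.

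*The jump relation.* Let $X$ be a Lipschitz curve, and put $v_\pm=v(X(t)\pm,t)$. Apply the same touching argument along $X$, with the smallest and the largest minimizer. For a.e. $t$ it gives

$$
v_-X'-f(v_-)=\frac d{dt}V(X(t),t)=v_+X'-f(v_+).\tag{9}
$$

This is the Rankine–Hugoniot relation. ∎
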